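\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[Regular sequences and linear trees]{Regular sequences and linear trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an abstract numeration system whose language is regular and
prefix-closed. Rigo and Stipulanti proved that a sequence is regular in this
system exactly when the numeration tree decorated by the sequence is linear.

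We give a short and self-contained proof of their theorem. The kernel of the
sequence is the set of columns of a Hankel matrix, whose rows we sort according
to the residuals of the language. In each of the finitely many resulting blocks,
linearity says that every column with a long enough index is a combination of
columns with shorter indices, and the result follows. The minimal automaton,
the change of height and the filtered kernels of the original proof are not
needed.

We then recover the case of integer bases. We also observe that the coefficient
ring need not be Noetherian, and that the equivalence fails for every
non-regular prefix-closed language.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Allouche and Shallit \cite{AS} call a sequence $(x_n)_{n\ge 0}$
\emph{$k$-regular} when its subsequences $(x_{k^jn+r})_{n\ge 0}$, with $j\ge 0$
and $0\le r<k^j$, span a finitely generated module. Each of these subsequences
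is obtained by appending a fixed word to the base-$k$ expansion of $n$. The same
operation makes sense in the abstract numeration systems of Lecomte and Rigo
\cite{LR}, where it leads to $S$-kernels and $S$-regular sequences
\cite{RM,CCS}. We use the kernel of Charlier, Cisternino and Stipulanti
\cite{CCS}.

A prefix-closed numeration language is a tree, and a sequence places a value on
each of its nodes. Rigo and Stipulanti \cite{RS} call this decorated tree
\emph{linear} if, in every factor of some fixed height $h$, the values on the
last level are linear combinations of the values above them, with coefficients
that depend on the undecorated factor. Their main result
\cite[Theorem~23]{RS} is that linearity is equivalent to $S$-regularity when the
language is regular. It is the basis of their definition of regular sequences in
rational bases.

The substantial implication goes from linearity to regularity. The proof in
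\cite{RS}, which is the only one we know, prepends letters one at a time to the
word indexing an element of the kernel. This moves the root of the factor under
consideration, so the factor at a node has to determine the factors at its
children. To arrange this, the authors bound the length of the words separating
the states of the minimal automaton (Lemma~5 and Remark~6 there), and they show
that the height $h$ can be increased (Lemma~8). They also introduce filtered
kernels, compare them with the $S$-kernel (Lemma~19), and conclude by iterating
a double substitution (Proposition~21). The other implication (Proposition~20)
goes through filtered kernels as well.

Our proof avoids these steps. We group the nodes according to the \emph{whole}
undecorated subtree below them. This subtree trivially determines every factor
lying inside it, at any depth. We may therefore keep the group and the height
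fixed, and apply a single linear relation to the \emph{last} $h$ letters of a
word in order to shorten that word. No transition from one group to another is
ever considered, and the regularity of the language serves only to say that there
are finitely many groups.

The ingredients are classical. Hankel matrices of functions on words go back to
Carlyle and Paz \cite{CP} and Fliess \cite{Fliess}, and the link between the
$S$-kernel and formal series is in \cite{CCS}. The shortening step is the usual
one for $k$-kernels, as in the proof of \cite[Theorem~14]{RS}. The ideas of
sorting nodes by what lies below them and of concluding by the Noetherian
property are already present in the filtered kernels of \cite{RS}. What we add
is the observation that, on a class of nodes with the same residual, the
integer-base argument runs unchanged. For other kinds of recurrences with regular
solutions in integer bases, see Heuberger, Krenn and Lipnik \cite{HKL} and, for
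coefficients selected by an automatic sequence, Ding \cite{Ding}.

Section~\ref{sec:trees} fixes the definitions. Section~\ref{sec:link} contains
the complete proof of the equivalence, stated as Theorem~\ref{the:main},
followed by the case of integer bases. Section~\ref{sec:assumptions}, on which
the proof does not depend, examines the hypotheses.

\section{Decorated linear trees}\label{sec:trees}

Let $(A,<)$ be a finite totally ordered alphabet and let $L\subseteq A^*$ be an
infinite prefix-closed language. Listing $L$ in radix order (by length, then
lexicographically) gives a bijection $\rep_S:\mathbb{N}\to L$, with inverse
$\val_S$. This is the \emph{abstract numeration system} $S=(L,A,<)$. The tree
$T(L)$ has node set $L$ and root $\varepsilon$, with an edge labeled $a\in A$
from $w$ to $wa$ whenever $wa\in L$.

As in \cite{RS}, sequences take their values in a commutative semiring
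$\mathbb{K}$, and coefficients are taken in a subsemiring $\mathbb{L}$ of
$\mathbb{K}$ which is a Noetherian ring. In particular, $\mathbb{K}$ is an
$\mathbb{L}$-module. Given $\mathbf{x}=(x_n)_{n\ge 0}\in\mathbb{K}^\mathbb{N}$,
we put
\[
x_w=x_{\val_S(w)}\quad\text{if } w\in L,
\qquad\qquad
x_w=0\quad\text{if } w\in A^*\setminus L.
\]
The \emph{decorated tree} $T_\mathbf{x}(L)$ is $T(L)$ with the value $x_w$
placed on each node $w$.

\begin{definition}
The \emph{shape} of a node $w\in L$ is the residual
$w^{-1}L=\{u\in A^*\mid wu\in L\}$. For a fixed height $h\ge 1$, the
\emph{type} of $w$ is the finite set $w^{-1}L\cap A^{\le h}$.
\end{definition}

In the notation of \cite{RS}, the shape and the type are the domains of the
undecorated subtree $T[w]$ and of the factor $T[w,h]$, respectively. By the
Myhill--Nerode theorem \cite{Nerode}, $L$ is regular if and only if it has
finitely many residuals, that is, finitely many shapes.

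\begin{definition}[{\cite[Definition~7]{RS}}]
Let $h\ge 1$. The tree $T_\mathbf{x}(L)$ is \emph{$(\mathbb{L},h)$-linear} if,
for each type $t$ and each $z\in t\cap A^h$, there are constants
$c_{t,z,v}\in\mathbb{L}$ such that
\begin{equation}\label{eq:lin}
x_{wz}=\sum_{v\in t,\ |v|<h}c_{t,z,v}\,x_{wv}
\qquad\text{for every node $w$ of type $t$.}
\end{equation}
\end{definition}

\section{Link with regular sequences, a single matrix}\label{sec:link}

The \emph{$S$-kernel} of $\mathbf{x}$ is the set of sequences
$(x_{\rep_S(n)u})_{n\ge 0}$ with $u\in A^*$. These are exactly the columns of
the Hankel matrix
\[
H=(x_{wu})_{w\in L,\ u\in A^*}.
\]
We refer to them by their indices, as in ``column $u$''. The \emph{column
module} of a matrix with entries in $\mathbb{K}$ is the $\mathbb{L}$-module
generated by its columns.

\begin{definition}
The sequence $\mathbf{x}$ is \emph{$(\mathbb{L},S)$-regular} if the column
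module of $H$, that is, the module generated by the $S$-kernel, is finitely
generated.
\end{definition}

We use one fact from algebra: over a Noetherian ring, every submodule of a
finitely generated module is finitely generated \cite[Chapter~X]{Lang}. It
enters in the following form.

\begin{lemma}\label{lem:blocks}
Partition the rows of a matrix into finitely many blocks. The column module of
the matrix is finitely generated if and only if that of each block is.
\end{lemma}

\begin{proof}
Restricting columns to the $i$th block maps the column module $M$ of the matrix
onto the column module $M_i$ of that block. Together, these restrictions embed
$M$ in the finite direct sum $\bigoplus_i M_i$.
\end{proof}

The first implication does not require $L$ to be regular.

\begin{prop}\label{pro:easy}
If $\mathbf{x}$ is $(\mathbb{L},S)$-regular, then $T_\mathbf{x}(L)$ is
$(\mathbb{L},h)$-linear for some $h\ge 1$.
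\end{prop}

\begin{proof}
A finite set of generators involves only finitely many columns. So, for some
$h\ge 1$, the columns $v$ with $|v|<h$ generate the column module of $H$. For
$z\in A^h$, write column $z$ as a combination of them, with coefficients
$c_{z,v}\in\mathbb{L}$. In row $w$, this reads
$x_{wz}=\sum_{|v|<h}c_{z,v}\,x_{wv}$. The terms with $v$ outside the type of $w$
are zero, so this is \eqref{eq:lin}.
\end{proof}

\begin{prop}\label{pro:hard}
If $L$ is regular and $T_\mathbf{x}(L)$ is $(\mathbb{L},h)$-linear for some
$h\ge 1$, then $\mathbf{x}$ is $(\mathbb{L},S)$-regular.
\end{prop}

\begin{proof}
Sort the rows of $H$ by shape. As $L$ is regular, this gives finitely many
blocks. Fix one of them, consisting of the rows $w$ with $w^{-1}L=R$. We claim
that, in this block, each column $u$ with $|u|\ge h$ is a linear combination of
columns with shorter indices.

If $u\notin R$, the column is zero. Otherwise, write $u=pz$ with $|z|=h$. For
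every row $w$ of the block, $wp$ is a node because $L$ is prefix-closed. Its
type is $t=p^{-1}R\cap A^{\le h}$, which contains $z$ and does not depend on
$w$. Relation \eqref{eq:lin} at the node $wp$ gives
\[
x_{wu}=\sum_{v\in t,\ |v|<h}c_{t,z,v}\,x_{wpv},
\]
with the same coefficients in all rows of the block. Since $|pv|<|u|$, the claim
is proved.

By induction on $|u|$, the column module of the block is generated by the
finitely many columns $v$ with $|v|<h$. Now apply Lemma~\ref{lem:blocks}.
\end{proof}

The two propositions together are the theorem of Rigo and Stipulanti.

\begin{theorem}[{\cite[Theorem~23]{RS}}]\label{the:main}
Suppose that the language of $S=(L,A,<)$ is prefix-closed and regular. For every
$\mathbf{x}\in\mathbb{K}^\mathbb{N}$, the following conditions are equivalent.
\begin{enumerate}
\item The sequence $\mathbf{x}$ is $(\mathbb{L},S)$-regular.
\item There is an $h\ge 1$ for which $T_\mathbf{x}(L)$ is
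$(\mathbb{L},h)$-linear.
\end{enumerate}
\end{theorem}

\begin{example}\label{exa:two}
Take $\mathbb{K}=\mathbb{L}=\mathbb{Z}$ and $L=a^*\cup a^*ba^*$, with
$x_{a^i}=1$ and $x_{a^iba^j}=2^j$. The tree is $1$-linear: we have
$x_{wa}=x_{wb}=x_w$ at the nodes of type $\{\varepsilon,a,b\}$, and
$x_{wa}=2x_w$ at the nodes of type $\{\varepsilon,a\}$. There are two shapes,
$L$ and $a^*$, and the nonzero columns of $H$ are as follows.
\[
\begin{array}{l|cc}
 & u=a^m & u=a^mba^n\\ \hline
w=a^i & 1 & 2^n\\ \hline
w=a^iba^j & 2^{j+m} & 0
\end{array}
\]
In each block, all columns are multiples of column $\varepsilon$. Let
$\mathbf{e}$ and $\mathbf{f}$ be the upper and lower parts of column
$\varepsilon$, each completed with zeros. The nonzero columns of $H$ are then
$\mathbf{e}+2^m\mathbf{f}$ and $2^n\mathbf{e}$, and they generate
$\mathbb{Z}\mathbf{e}\oplus\mathbb{Z}\mathbf{f}$.
\end{example}

\begin{remark}
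The claim in the proof of Proposition~\ref{pro:hard} would be false if the rows
were sorted by type. Take $L=\{\varepsilon,a,aa\}\cup ba^*$, the constant
sequence $1$ and $h=1$. The nodes $a$ and $b$ have the same type. Their rows
agree in the columns $\varepsilon$, $a$ and $b$, but differ in column $aa$. In
\cite{RS}, this difficulty is removed by increasing $h$ until types determine
shapes. Sorting by shape from the start makes that unnecessary.
\end{remark}

We turn to an integer base $k\ge 2$. Let $A_k=\{0,\ldots,k-1\}$, and let $L_k$
consist of the words over $A_k$ that do not begin with $0$. The system $S_k$
built on $L_k$ is the usual base-$k$ system. A sequence is
\emph{$(\mathbb{L},k)$-regular} if its \emph{$k$-kernel}
$\{(x_{k^jn+r})_{n\ge 0}\mid j\ge 0,\ 0\le r<k^j\}$ generates a finitely
generated $\mathbb{L}$-module.

\begin{corollary}[{\cite[Theorem~14]{RS}}]
The $(\mathbb{L},k)$-regular sequences are the sequences $\mathbf{x}$ for which
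$T_\mathbf{x}(L_k)$ is $(\mathbb{L},h)$-linear for some $h\ge 1$.
\end{corollary}

\begin{proof}
For $u\in A_k^*$, let $[u]$ be the integer with base-$k$ digits $u$, leading
zeros being allowed. The $k$-kernel is the set of columns of
$H'=(x_{k^{|u|}n+[u]})_{n\ge 0,\ u\in A_k^*}$. Split both $H'$ and the Hankel
matrix $H$ for $S_k$ into the first row and the remaining rows. The lower blocks
are equal. In both matrices, the entries of the first row generate the module
spanned by $x_0,x_1,\ldots$ in $\mathbb{K}$. By Lemma~\ref{lem:blocks},
$(\mathbb{L},k)$-regularity and $(\mathbb{L},S_k)$-regularity therefore
coincide, and Theorem~\ref{the:main} applies.
\end{proof}

\section{About the assumptions}\label{sec:assumptions}

The Noetherian hypothesis can be removed afterwards by a reduction that is
standard for recognizable series; see \cite[Chapter~1]{BR}.

\begin{corollary}
Theorem~\ref{the:main} holds for every commutative ring $\mathbb{L}$ that is a
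subsemiring of $\mathbb{K}$.
\end{corollary}

\begin{proof}
Proposition~\ref{pro:easy} does not use the Noetherian property. Conversely, the
constants in \eqref{eq:lin} are finite in number, so the subring $\mathbb{L}_0$
that they generate is Noetherian by Hilbert's basis theorem
\cite[Chapter~IV]{Lang}. The tree is $(\mathbb{L}_0,h)$-linear. By
Proposition~\ref{pro:hard}, all columns of $H$ are $\mathbb{L}_0$-linear
combinations of finitely many of them. These finitely many columns also generate
the column module over $\mathbb{L}$.
\end{proof}

\begin{remark}
The ring $\mathbb{L}$ cannot be replaced by the semiring $\mathbb{N}$. The
relations in Example~\ref{exa:two} have coefficients in $\mathbb{N}$. However,
for any finite set of columns, there is an $m$ such that all their
$\mathbb{N}$-linear combinations $\alpha\mathbf{e}+\beta\mathbf{f}$ satisfy
$\beta\le 2^m\alpha$. The column $\mathbf{e}+2^{m+1}\mathbf{f}$ is not one of
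these combinations.
\end{remark}

It is shown in \cite{RS} that the equivalence breaks down in base $\frac32$. In
fact, it breaks down for every non-regular language. The argument is the
classical one for recognizable series with finitely many values; see
\cite[Chapter~3]{BR}.

\begin{prop}
Assume that $1\ne 0$ in $\mathbb{L}$, and let $L$ be an infinite prefix-closed
language. If the two conditions of Theorem~\ref{the:main} are equivalent for the
constant sequence $1$, then $L$ is regular.
\end{prop}

\begin{proof}
The constant sequence satisfies $x_{wa}=x_w$ whenever $wa\in L$, so its tree is
$1$-linear. Hence the column module of $H$ is finitely generated, and for some
$h$ it is generated by the columns $v$ with $|v|<h$. Two rows that agree in
these columns are then equal. Row $w$ is the characteristic function of
$w^{-1}L$, so the shape of $w$ is determined by the subset $w^{-1}L\cap A^{<h}$
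of the finite set $A^{<h}$. There are thus finitely many shapes, and $L$ is
regular.
\end{proof}

\end{document}
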